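\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{pro}[thm]{Proposition}
\def\R{\mathbb{R}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\rick}{{\rm ric}}
\newcommand{\const}{{\rm const}}
\newcommand{\Lie}{\mathcal{L}}

\title{Besse's conjecture and conformal vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\subjclass[2020]{Primary: 53C25; Secondary: 53C18, 53C24, 58E11.}
\keywords{critical point equation, conformal vector field, static metric, warped product}

\begin{abstract}
A conjecture in the book by A.~Besse says that the round sphere is the only closed Riemannian manifold on which the critical point equation of the total scalar curvature has a non-constant solution. We prove this, in every dimension and without any curvature assumption, for all metrics that admit a non-isometric conformal vector field. So far the field had to be closed. As a consequence the conjecture holds for all static metrics, in the conformal class of every homogeneous metric, and in the conformal class of every product with a circle. The proof takes place on the nodal hypersurface of the potential, where the equation degenerates. The essential case turns out to be a conformal product with a 2-dimensional factor. Extremal surfaces show that the corresponding local statement is false. The conjecture itself remains open for metrics all of whose conformal fields are isometric.
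\end{abstract}
\maketitle

\section{Introduction and notations}

Throughout, $(M,g)$ is a connected Riemannian manifold of class $C^\infty$ and of dimension $n\geq 3$. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for the {\sf curvature tensor}, $S$ for the {\sf scalar curvature}, $\nabla^2$ for the {\sf Hessian} and $\Delta=\tr\nabla^2$ for the {\sf Laplacian}. The symbol $(\ )^\circ$ stands for the trace-free part, and $z=\Ric^\circ$. The {\sf normalized scalar curvature} is $S/(n(n-1))$. A surface counts as an {\sf Einstein space} only if its curvature is constant. A metric has {\sf harmonic curvature} if $\Ric$ is a Codazzi tensor.

\medskip
A vector field $V$ is {\sf conformal} if $\Lie_Vg=2\sigma g$ for some function $\sigma$. It is {\sf isometric} if $\sigma\equiv0$, and {\sf closed} if it is locally a gradient.

\medskip
On a closed manifold, restrict the total scalar curvature to the metrics of unit volume and constant scalar curvature. The Euler--Lagrange equation is the {\sf critical point equation}
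\begin{equation}\label{eq:CPE}
\nabla^2f-\Delta f\cdot g-f\cdot\Ric=z .
\end{equation}
We call a closed manifold {\sf critical} if it has constant scalar curvature and Equation~\ref{eq:CPE} has a non-constant solution. {\sf Besse's conjecture} \cite[p.128]{Be87} states that a critical manifold is a round sphere. A metric is {\sf static} if the homogeneous equation $\nabla^2v-\Delta v\cdot g-v\cdot\Ric=0$ has a solution $v\not\equiv0$. This is the equation of the Einstein warped products with a 1-dimensional fibre \cite{Co00}, the case left open in the study of 4-dimensional conformally Einstein products by K\"uhnel and Rademacher \cite{KR16}.

\medskip
Most results on the conjecture assume something about the curvature: conformal flatness \cite{La83}, harmonic curvature \cite{YCH}, Bach flatness \cite{QY13}, or a sign condition \cite{He23}, \cite{YH26}. Another test comes from conformal geometry. A closed Einstein space with a non-isometric conformal field is a round sphere \cite{YN59}, whereas constant scalar curvature alone is not sufficient \cite{Ej81}. Thus the conjecture predicts that the theorem of Yano and Nagano holds for critical manifolds. This is known for closed conformal fields, see \cite{SF20}, \cite{Ye25}, in which case the metric is locally a warped product from the outset. Our Main Theorem~\ref{main} proves it for arbitrary conformal fields. In particular it settles the conjecture for static metrics, which was known in dimension three \cite{HCY10}, \cite{Hw13}. We do not prove the conjecture in general.

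\medskip
Besides the uniqueness in the Cauchy problem for $\Delta+\const$ \cite{Ar57}, the following results will be used.
\begin{enumerate}
\item[(A)] A critical manifold with harmonic curvature is a round sphere \cite{YCH}. For Einstein metrics this is Obata's theorem \cite{Ob62}.
\item[(B)] If a closed connected manifold of dimension $m\geq2$ carries a non-constant function $\chi$ with $(\nabla^2\chi)^\circ=0$, then it is a sphere with a metric $dr^2+a^2(r)g_{S^{m-1}}$, and $\chi=\chi(r)$ \cite{Ta65}, \cite{Ku88}.
\item[(C)] On a closed surface with Gaussian curvature $K$ one has $\int X(K)=0$ for every conformal field $X$ \cite{BE87}.
\end{enumerate}

\section{Critical metrics: Basic equations}

We first recall the standard formulas for a conformal change, see \cite[1.159]{Be87}.

\begin{lem}\label{lem:conf}
For $\overline g=\varphi^{-2}g$ in dimension $n\geq2$ and any function $w$ we have
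\begin{align*}
\overline{\Ric}^{\,\circ}&=\Ric^\circ+(n-2)\varphi^{-1}(\nabla^2\varphi)^\circ,\\
\overline S&=\varphi^2S+2(n-1)\varphi\Delta\varphi-n(n-1)|d\varphi|^2,\\
\big(\overline\nabla^2(w/\varphi)\big)^\circ&=\varphi^{-1}(\nabla^2w)^\circ-w\varphi^{-2}(\nabla^2\varphi)^\circ .
\end{align*}
If $\Lie_Vg=2\sigma g$ then $\Lie_V\Ric^\circ=-(n-2)(\nabla^2\sigma)^\circ$. If in addition $S$ is constant then $(n-1)\Delta\sigma+S\sigma=0$.
\end{lem}

The trace of Equation~\ref{eq:CPE} is $(n-1)\Delta f+Sf=0$. Hence $S>0$ on a critical manifold, and we normalize $S=n(n-1)$. Then the {\sf potential} $u=1+f$ satisfies
\begin{equation}\label{eq:V}
\nabla^2u=u\,z+(\kappa-\overline k u)\,g
\end{equation}
with $\kappa=\overline k=1$. We study Equation~\ref{eq:V} for any constant normalized scalar curvature $\overline k$ and any constant $\kappa\neq0$.

At a zero of $u$ we have $\nabla^2u=\kappa g$ and $d|du|^2=2\kappa\,du$. Therefore the zero set consists of isolated points and of totally umbilical hypersurfaces, along each of which $|du|$ is a positive constant. Let $(\Sigma,h)$ be one of these connected {\sf nodal hypersurfaces}. After multiplying $u$ and $\kappa$ by a constant we have $|du|=1$ on $\Sigma$. We put
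$$m=n-1,\qquad p=\frac{m-2}{2},\qquad c=\frac43\,p\,\kappa,\qquad T=\Ric^\circ(h).$$
Near $\Sigma$ let $g=dt^2+h_t$ with $\partial_t=\grad u$ on $\Sigma$, and let $A=\nabla\partial_t$ be the shape operator. A dot means $\partial/\partial t$. We have $A=\kappa\,{\rm Id}$ for $t=0$ and $u=t+\frac\kappa2t^2+u_3t^3+\dots$.

\begin{lem}\label{lem:Taylor}{\rm (Expansion at a nodal hypersurface)}
\begin{enumerate}
\item If $h$ is Einstein then all Taylor coefficients of $h_t$ are constant multiples of $h$, and those of $u$ are constant. If $h$ has the form $a(x)dx^2+a_*(x)g_*$ with an Einstein metric $g_*$ then so have all Taylor coefficients of $h_t$, and those of $u$ depend only on $x$.
\item The trace-free part of the restriction of $z$ to the level $t$ is the $(0,2)$-tensor $\frac12T-\frac{\kappa(m-3)}6\,t\,T+O(t^2)$, and $A^\circ=\frac t2T+O(t^2)$.
\item If $m=2$ and $K$ is the curvature of $h$ then $\tr\dot A=K+\const$ for $t=0$, and $A^\circ=\frac{t^3}{24}(\nabla^2K)^\circ+O(t^4)$.
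\end{enumerate}
\end{lem}

\begin{proof}
The tangential part of Equation~\ref{eq:V}, written for endomorphisms, and the full trace are
\begin{gather}
u\big(\rick(h_t)-\dot A-(\tr A)A-n\overline k\big)=\nabla_t^2u+\dot uA-\kappa,\label{eq:tang}\\
\ddot u+\dot u\tr A+\Delta_tu=n(\kappa-\overline ku).\notag
\end{gather}
Let $u_j,h_j$ be the coefficients of $t^j$, $j\geq2$. The order $t^{j-2}$ of the second equation expresses $j(j-1)u_j$ by lower coefficients. The order $t^{j-1}$ of the first expresses $\frac12j^2h_j$ by $u_j$ and lower coefficients. This gives (1) by induction.

The trace-free part of Equation~\ref{eq:tang} is
$$\dot A^\circ+\Big(\tr A+\frac{\dot u}u\Big)A^\circ=\rick^\circ(h_t)-t^2(\nabla^2u_3)^\circ+O(t^3).$$
Here $\dot u/u=1/t+\kappa/2+O(t)$ and $\rick^\circ(h_t)=(1-2\kappa t)T+O(t^2)$. Hence
$$A^\circ=\frac t2\,T-\frac{\kappa(2m+9)}{12}\,t^2\,T+O(t^3).$$
The tensor in (2) is $(\dot u/u)\,h_tA^\circ+O(t^2)$ by Equation~\ref{eq:V}, and (2) follows. For $m=2$ we have $\rick^\circ(h_t)=0$, so that $A^\circ=-\frac14t^3(\nabla^2u_3)^\circ+O(t^4)$. By the Gauss equation $\Ric(\partial_t,\partial_t)=-K+\const$ on $\Sigma$. Thus $6u_3=-K+\const$ and $\tr\dot A=K+\const$.
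\end{proof}

From now on $V$ denotes a non-isometric conformal field on $M$. Along $\Sigma$ we write $V=N\partial_t+\beta$ with $\beta$ tangent to $\Sigma$.

\begin{lem}\label{lem:field}
The field $\beta$ is conformal, $\Lie_\beta h=2\rho h$ with $\rho=\sigma-\kappa N$, and on $\Sigma$
\begin{equation}\label{eq:field}
(\nabla^2N)^\circ=\tfrac12NT,\qquad(\nabla^2\rho)^\circ=-\tfrac23\kappa NT,\qquad\Lie_\beta T=cNT .
\end{equation}
In particular the function $\chi=\rho+\frac43\kappa N$ satisfies $(\nabla^2\chi)^\circ=0$. There is no non-empty open subset of $\Sigma$ on which both $N$ and $\rho$ vanish.
\end{lem}

\begin{proof}
For $V=N_t\partial_t+\beta_t$ the equation $\Lie_Vg=2\sigma g$ reads
\begin{equation}\label{eq:CK}
\dot N_t=\sigma,\qquad\dot\beta_t=-\grad_tN_t,\qquad\tfrac12\Lie_{\beta_t}h_t+N_th_tA=\sigma h_t .
\end{equation}
For $t=0$ the last equation is the first assertion. Its $t$-derivative has the trace-free part $(\nabla^2N)^\circ=N\dot A^\circ=\frac12NT$ and the trace
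\begin{equation}\label{eq:sigmadot}
m\dot\sigma=-\Delta N+m\kappa\sigma+N\tr\dot A .
\end{equation}
By the Codazzi equation $z(\partial_t,\cdot)$ vanishes on $T\Sigma$. So by Lemma~\ref{lem:Taylor}(2) the tangential trace-free part of $\Lie_Vz=-(n-2)(\nabla^2\sigma)^\circ$ is
$$\tfrac12\Lie_\beta T-\tfrac{\kappa(m-3)}6NT=-(m-1)\big((\nabla^2\rho)^\circ+\tfrac\kappa2NT\big).$$
Together with $\Lie_\beta T=-(m-2)(\nabla^2\rho)^\circ$ this yields Equations~\ref{eq:field}. If $N=\rho=0$ on an open subset of $\Sigma$ then $\sigma=\dot\sigma=0$ there by Equation~\ref{eq:sigmadot}. Since $\Delta\sigma+n\overline k\sigma=0$ on $M$, this would imply $\sigma\equiv0$.
\end{proof}

Our aim is to show that $\Sigma$ is an Einstein space. No local argument can achieve this in all dimensions.

\begin{exa}\rm\label{Cmetric} (conformal cylinder over an extremal surface)

Let $g_*$ be the metric of a surface whose curvature $K$ is non-constant and satisfies $2\nabla^2K=(a-K^2)g_*$ with $a\in\R$, as in \cite[Examples 3.3(4)]{KR16}. Let $y(s)$ be a non-constant solution of $2y''=a-y^2$, and let $w''+yw=0$. By Lemma~\ref{lem:conf} the metric
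$$g=(K+y)^{-2}(ds^2+g_*)$$
has constant scalar curvature, and $u=w/(K+y)$ solves Equation~\ref{eq:V} with $\kappa=wy''-w'y'$. These solutions are known in relativity \cite{Ba72}. For $w=y'$ the metric is static, and one recovers the conformally Einstein product of two extremal surfaces. If $w$ is not a multiple of $y'$ then $\kappa\neq0$. The field $\partial_s$ is conformal and not isometric, but the nodal surfaces $s=\const$ have non-constant curvature.
\end{exa}

\section{Nodal surfaces and nodal warped products}

Equations~\ref{eq:field} contain the conditions of order at most two in $t$. In two special cases we now evaluate the condition of order three. The general case will be reduced to these.

\begin{pro}\label{surface}{\rm (The 3-dimensional case)}

If $m=2$ and $\Sigma$ is compact then $h$ has constant curvature.
\end{pro}

\begin{proof}
Here $T=0$, so $(\nabla^2N)^\circ=(\nabla^2\sigma)^\circ=0$ on $\Sigma$, and consequently $d\Delta N=-2K\,dN$. Let $dN\cdot dK$ denote the symmetric product and put
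$$P=\big(N\nabla^2K+4\,dN\cdot dK\big)^\circ .$$
Equation~\ref{eq:sigmadot} gives $2\,d\dot\sigma=3K\,dN+N\,dK+2\kappa\,d\sigma+\const\cdot dN$, hence $2(\nabla^2\dot\sigma)^\circ=P$.

By Lemma~\ref{lem:Taylor}(3) we have $h_t=r^2(h+O(t^4))$ with $r^{-2}=r_0(t)\big(1-\frac12Kt^2+O(t^3)\big)$, where $r_0$ depends only on $t$ and $r_0(0)=1$. Equations~\ref{eq:CK} give $\frac12(\Lie_{\beta_t}h)^\circ+\frac{t^3}{24}N(\nabla^2K)^\circ=O(t^4)$ and, after differentiation,
$$\Big({\rm sym}\,\nabla\big((1-\tfrac12Kt^2)\,dN_t\big)\Big)^\circ=\tfrac{t^2}8N(\nabla^2K)^\circ+O(t^3).$$
Since $N_t=N+\sigma t+\frac12\dot\sigma t^2+\dots$, the coefficient of $t^2$ says that $4(\nabla^2\dot\sigma)^\circ=P$. Therefore $P=0$, which implies that $N^4\grad K$ is a conformal field. By (C) we obtain $\int N^4|dK|^2=0$. If $N\not\equiv0$ then $N\neq0$ on a dense set by (B), and $K$ is constant.

If $N\equiv0$ then $\rho\not\equiv0$ by Lemma~\ref{lem:field}, and $\rho=\frac12\diver\beta$ is not constant. By (B) the group $O(2)$ acts on $\Sigma$ preserving $\rho$. The average of $\beta$ is an invariant conformal field with divergence $2\rho$, and so it is a constant multiple of $\grad\rho$. Thus $\Delta\rho$ is a constant multiple of $\rho$, and $d\Delta\rho=-2K\,d\rho$ shows that $K$ is constant.
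\end{proof}

{\sc Remark:} For constant $N\neq0$ this is the classical argument behind Calabi's theorem that a closed extremal surface has constant curvature, compare \cite[Cor.3.4]{KR16}.

\medskip
For the rest of this section let $m\geq3$, so that $p>0$ and $c\neq0$. Suppose that on an open subset $I\times M_*$ of $\Sigma$
\begin{equation}\label{eq:warped}
h=\varphi^{-2}(x)\big(dx^2+g_*\big),
\end{equation}
where $(M_*,g_*)$ is a connected Einstein space of normalized scalar curvature $k$. Then $T=-2p\mu\,(dx^2)^\circ$ with $\mu=k-\varphi''/\varphi$. Where $\mu\neq0$ we define
$$\xi=\frac{\varphi'}\varphi,\qquad\zeta=\frac{\mu'}\mu,\qquad U=\zeta+4\xi,\qquad Z=\zeta-2p\xi .$$

\begin{pro}\label{warped}{\rm (The case of a warped product)}

Assume Equation~\ref{eq:warped} with $\mu\neq0$ everywhere. Then $\beta=b(x)\partial_x+\beta_*$, where $\gamma=b'$ is constant, $\Lie_{\beta_*}g_*=2\gamma g_*$ and $\gamma k=0$. We have $\rho=\gamma-b\xi$, \ $cN=b\zeta+2\gamma$ and
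\begin{equation}\label{eq:third}
N\Big(UZ+\zeta'+4p\xi'+8p^2(k-\xi^2)+\frac{c_1}{\varphi^2}\Big)+4N'\zeta+\frac{4c\rho}{\varphi^2}=0
\end{equation}
with a constant $c_1$. If $\gamma=0$ then $b\neq0$, and with $\Theta=\varphi^2\big(9p\xi'+8p^2(k-\xi^2)\big)$ and a constant $c_2$
\begin{gather}
\zeta\,\big(\varphi^2UZ+\Theta+c_2\big)=4c^2\xi,\label{eq:key}\\
\Theta'=-p\,\varphi^2\mu\,(8Z+\zeta),\qquad(\varphi^2U')'=-(p+4)\,\varphi^2\mu\,\zeta .\label{eq:mono}
\end{gather}
\end{pro}

\begin{proof}
By $\Lie_\beta T=cNT$ the flow of $\beta$ preserves both eigendistributions of $T$. So $\beta$ splits, and its conformal factor with respect to $dx^2+g_*$ is a constant $\gamma$. The formulas for $\rho$ and $N$ follow.

\smallskip
\underline{Step 1: A conformal product.}
By Lemma~\ref{lem:Taylor}(1) we can write
$$g=\Phi^{-2}(g_B+g_*),\qquad u=w/\Phi$$
with a surface $(B,g_B)$ and functions $\Phi,w$ on $B$. This and all equations on $B$ below are meant up to terms vanishing to infinite order along $\Sigma$. Equations~\ref{eq:CK} determine the Taylor series of $V$ from $N$ and $\beta$, and they show that $V=V_B+\beta_*$ with a field $V_B$ on $B$. Necessarily $\Lie_{V_B}g_B=2\gamma g_B$. Let $K$ be the curvature of $B$ and $G=K+k$. Then $V_B(G)=-2\gamma G$.

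By Lemma~\ref{lem:conf} the trace-free part of Equation~\ref{eq:V} becomes
$$w^{-1}\nabla^2w=m\,\Phi^{-1}\nabla^2\Phi+(K-2pk)g_B .$$
Hence we have two expressions for one smooth tensor,
$$Q:=\frac{\Delta w\,g_B-\nabla^2w}w+Kg_B=m\,\frac{\Delta\Phi\,g_B-\nabla^2\Phi}\Phi+(2G-mk)g_B .$$
On a surface $\diver(\Delta w\,g_B-\nabla^2w)=-K\,dw$, and the same holds for $\Phi$. With $\eta=(Q+2pG\,g_B)(\grad\log\Phi)$ the divergences of the two expressions give
\begin{equation}\label{eq:Q}
dG=\eta-w^{-1}Q(\grad w),\qquad\diver Q=dG-w^{-1}Q(\grad w).
\end{equation}

\smallskip
\underline{Step 2: Expansion of the curvature of $B$.}
The curve $w=0$ is a geodesic with arc length $x$. In Fermi coordinates
$$g_B=dy^2+(1-Ky^2+\dots)dx^2,\quad w=y+O(y^3),\quad\Phi=\varphi-\kappa y+\tfrac12\varphi\Pi y^2+\dots$$
with a function $\Pi(x)$. We use components in the orthonormal frame along $\partial_x,\partial_y$. Since $w^{-1}Q(\grad w)$ is smooth, we can write
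$$Q_{12}=qy+\dots,\quad Q_{22}=q_1y+q_2y^2+\dots,\quad G=G_0+G_1y+\tfrac12G_2y^2+\dots.$$
For $y=0$ the definition of $Q$ shows that $2G_0=m\mu$ and $Q_{11}=m(\Pi-k+\mu)$. The first components of Equations~\ref{eq:Q} at order $y^0$, and the second components at the orders $y^0$ and $y^1$, are
\begin{align*}
G_0'&=\eta_1-q,&Q_{11}'+q&=G_0'-q,\\
G_1&=\eta_2-q_1,&q_1&=G_1-q_1,\\
G_2&=\partial_y\eta_2-q_2,&2q_2+q'+KQ_{11}&=G_2-q_2 .
\end{align*}
Here $\eta_1=(Q_{11}+2pG_0)\xi$ and $\eta_2=-2p\kappa G_0/\varphi$. The second line gives
$$G_1=2q_1=-c\,G_0/\varphi,$$
and therefore $\partial_y\eta_2=q\xi+2pG_0\Pi+\const\cdot G_0/\varphi^2$. From the first line and $\xi'=k-\mu-\xi^2$ we get
$$q'+3q\xi=2p\xi G_0'+(Q_{11}+2pG_0)(k-\mu)-G_0''.$$
The third line gives $4G_2=3\partial_y\eta_2+q'+KQ_{11}$. Since $(K+k-\mu)Q_{11}=p\mu Q_{11}=2pG_0(\Pi-k+\mu)$, we arrive at
\begin{equation}\label{eq:G2}
4G_2/G_0=-\zeta'-\zeta^2+2p\xi\zeta+8p\Pi+\const/\varphi^2 .
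\end{equation}
For $y=0$ the product $g_B+g_*$ has scalar curvature $m\mu+m(m-3)k$. As $g$ has constant scalar curvature, Lemma~\ref{lem:conf} yields
\begin{equation}\label{eq:Pi}
2\Pi=m\xi^2-2pk-\xi'+n(\overline k+\kappa^2)/\varphi^2 .
\end{equation}

\smallskip
\underline{Step 3: The symmetry.}
We have $V_B=\big(b-(\varphi N)'y\big)\partial_x+(\varphi N+\gamma y)\partial_y+O(y^2)$. The order $y^1$ of $V_B(G)+2\gamma G=0$ is
$$bG_1'-(\varphi N)'G_0'+\varphi NG_2+3\gamma G_1=0 .$$
Because of $b(\zeta-\xi)+3\gamma=cN+\rho$ this means
$$NG_2/G_0=(N'+\xi N)\zeta+c\,(cN+\rho)/\varphi^2 .$$
Inserting Equations~\ref{eq:G2} and \ref{eq:Pi} we obtain Equation~\ref{eq:third}.

Now let $\gamma=0$. Then $b\neq0$ by the last assertion of Lemma~\ref{lem:field}. We have $\chi=b(\zeta-p\xi)/p$, and $(\nabla^2\chi)^\circ=0$ says that $\varphi^2\chi'$ is constant. Hence $\zeta'=p\xi'+\const/\varphi^2$, and Equation~\ref{eq:third} turns into Equation~\ref{eq:key}. Equations~\ref{eq:mono} follow from $(\varphi^2\xi')'=-\varphi^2\mu\zeta$ and $\big(\varphi^2(k-\xi^2)\big)'=2\varphi^2\mu\xi$.
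\end{proof}

\begin{cor}\label{sphere}{\rm (Spheres of revolution)}

If $m\geq3$, $\Sigma$ is compact and $\chi$ is not constant, then $T\equiv0$.
\end{cor}

\begin{proof}
By (B) the complement of two poles in $\Sigma$ is $\R\times S^{m-1}$, with a metric as in Equation~\ref{eq:warped} and $k=1$. For $x\to\pm\infty$ we have $\varphi\to\infty$ and $\xi\to\pm1$. The function $\varphi^{-2}$ is integrable, and $\varphi^2|\mu|=\const\cdot|T|$ is bounded. In particular $\mu\to0$ and $\xi'\to0$.

Assume $T\not\equiv0$. On an open set Proposition~\ref{warped} gives $\beta=b\partial_x+\beta_*$ with a constant $b\neq0$ and an isometric field $\beta_*$. This holds everywhere, because a conformal field is determined by its restriction to an open set. From $b\mu'=cN\mu$ we see that $\mu$ has no zero. Let $\epsilon$ be its sign.

The function $\zeta=cN/b$ has limits at $\pm\infty$. Since $\varphi^2\mu$ is bounded, $\zeta(-\infty)\geq2$ and $\zeta(+\infty)\leq-2$. Hence $Z(+\infty)<0$, and Equation~\ref{eq:key} divided by $\varphi^2$ shows that $U(+\infty)=0$.

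Let $x_0$ be the largest zero of $\zeta$. By Equation~\ref{eq:key} we have $\xi(x_0)=0$, so that $U(x_0)=Z(x_0)=0$. By Equations~\ref{eq:mono} the function $\epsilon U$ is strictly convex on $(x_0,\infty)$ with respect to the bounded parameter $\int\varphi^{-2}dx$. It vanishes at both ends, and therefore $\epsilon U<0$ there.

Let $x_1\geq x_0$ be the largest zero of $Z$. On $(x_1,\infty)$ the three functions $\zeta,Z,\epsilon U$ are negative, and Equation~\ref{eq:key} takes the form
$$\epsilon\,(\Theta+c_2+c^2)=c^2\,\frac{\epsilon U}\zeta-\varphi^2\,\epsilon UZ .$$
The left hand side is strictly increasing by Equations~\ref{eq:mono}. The right hand side is a difference of two positive terms. The second term tends to zero for $x\to x_1$, so the left hand side is non-negative at $x_1$. The first term tends to zero for $x\to\infty$, so the limit of the left hand side is non-positive. This is a contradiction.
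\end{proof}

\section{Critical metrics with a conformal field: Main Theorem}

It remains to discuss the case of a constant $\chi$. Here the flow of $\beta$ produces a one-parameter family of solutions of a nonlinear equation. Such a family cannot lie in a finite-dimensional representation, and this forces a warped product structure.

\begin{pro}\label{reduction}
Let $m\geq3$, let $\Sigma$ be compact, $T\not\equiv0$ and $\chi$ constant. Then $\chi=0$, and near every point with $T\neq0$ the metric $h$ has the form of Equation~\ref{eq:warped}.
\end{pro}

\begin{proof}
We have $\Lie_\beta T=p(\chi-\rho)T$. For $j=m/(p+2)>1$ this implies $\diver(|T|^j\beta)=jp\chi|T|^j$, and integration gives $\chi=0$. Thus
\begin{equation}\label{eq:rho}
\Lie_\beta T=-p\rho\,T,\qquad(\nabla^2\rho)^\circ=\tfrac12\rho\,T,
\end{equation}
and $\rho\neq0$ on a dense set by Lemma~\ref{lem:field}. Let $F_s$ be the flow of $\beta$ and $F_s^*h=\psi_s^{-2}h$. Then $F_s^*T=\psi_s^pT$, and by Lemma~\ref{lem:conf}
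\begin{equation}\label{eq:psi}
2p\,(\nabla^2\psi_s)^\circ=(\psi_s^{p+1}-\psi_s)\,T .
\end{equation}

\smallskip
\underline{Step 1.}
{\it Let $O\neq\emptyset$ be a connected, open and flow invariant subset of $\{T\neq0\}$. Then the space $\mathcal V$ of all smooth functions $v$ on $O$ for which $(\nabla^2v)^\circ$ is pointwise a multiple of $T$ has infinite dimension.}

By the third formula of Lemma~\ref{lem:conf} the maps $v\mapsto\psi_s\cdot v\circ F_s$ form a one-parameter group of linear transformations of $\mathcal V$. The orbit of the function $1$ is $\psi_s$. If $\dim\mathcal V<\infty$ then $s\mapsto\psi_s$ extends to an entire map into $\mathcal V\otimes\mathbb C$. Define a linear map $L$ on $\mathcal V$ by $2p(\nabla^2v)^\circ+vT=L(v)T$. By Equation~\ref{eq:psi} we have $L(\psi_s)^2=\psi_s^m$ for all real $s$, hence for all complex $s$. Choose a compact subset of $O$ on which the maximum modulus is a norm on $\mathcal V\otimes\mathbb C$. Then $\|\psi_s\|^m\leq\const\cdot\|\psi_s\|^2$. Since $m>2$, the entire map is bounded and therefore constant. This means $\rho=0$ on $O$, a contradiction.

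We apply Step 1 three times in the following way. If some open, flow invariant condition allows us to prolong the equation of $\mathcal V$ to a closed linear system of first order, then this condition holds nowhere in $\{T\neq0\}$.

\smallskip
\underline{Step 2: The shape of the curvature.}
Write $\nabla^2v=\alpha h+\ell T$. The Ricci identity expresses $d\alpha\wedge h+d\ell\wedge T$ linearly by $dv$ and $\ell$. The map $(\omega_1,\omega_2)\mapsto\omega_1\wedge h+\omega_2\wedge T$ on pairs of covectors is injective unless $T$ has an eigenvalue of multiplicity $m-1$: for a non-zero element of the kernel we have $\omega_2\neq0$, $\omega_1=a\omega_2$ and $TX=-aX$ on $\ker\omega_2$. Where it is injective, we have a closed system for $(v,dv,\alpha,\ell)$. So such an eigenvalue exists everywhere in $\{T\neq0\}$.

Let $e$ be a local unit eigenvector for the simple eigenvalue. We change the meaning of $\alpha,\ell$ and write $\nabla^2v=\alpha h+\ell\,e\otimes e$. For $X,Y\perp e$ the Ricci identity reads
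\begin{align}
R(X,Y)\grad v&=X(\alpha)Y-Y(\alpha)X+\ell\,de(X,Y)\,e,\label{eq:R1}\\
R(X,e)\grad v&=\ell\,\nabla_Xe-e(\alpha)X+\big(X(\alpha)+X(\ell)-\ell\,h(\nabla_ee,X)\big)e .\label{eq:R2}
\end{align}
Thus $d\alpha$ is linear in $dv$ and $\ell$, and the system closes as soon as $\ell$ is linear in $dv$ and $\alpha$. By Equation~\ref{eq:R2} this happens wherever $X\mapsto\nabla_Xe$ is not a multiple of the identity of $e^\perp$, a conformally invariant condition. Hence $\nabla_Xe=HX$ with a function $H$, and $e^\perp$ is tangent to a foliation with umbilical leaves. From $R(X,Y)e=X(H)Y-Y(H)X$ and $\Ric(X,e)=0$ we get $X(H)=0$ and $R(X,Y)e=0$.

The part of Equation~\ref{eq:R2} orthogonal to $e$ now says $e(v)\,R(X,e)e=(\ell H-e(\alpha))X$. Consider the set where $R(\cdot,e)e$ is not a multiple of the identity of $e^\perp$. It is flow invariant, since the trace-free part of this endomorphism is a component of the Weyl tensor. On this set $e(v)=0$, hence $\ell=-\alpha-dv(\nabla_ee)$. So the set is empty, and
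$$R(X,e)e=K_1X,\qquad\rick(X)=(K_1+2pK_2)X,\qquad T=2p\,\delta\,(e\otimes e)^\circ$$
with functions $K_1,K_2$ and $\delta=K_1-K_2\neq0$. By the Gauss equation the Ricci tensor of a leaf is $2p(K_2+H^2)$ times its metric.

\smallskip
\underline{Step 3: $\rho$ and $K_2$ are constant on the leaves.}
The trace of Equation~\ref{eq:R1} is $X(\alpha)=-K_2X(v)$. Then the $e$-component of Equation~\ref{eq:R2} becomes
\begin{equation}\label{eq:ell}
X(\ell)-\ell\,h(\nabla_ee,X)=-\delta\,X(v).
\end{equation}
Put $\theta(X)=X(\delta)/\delta-h(\nabla_ee,X)$. The scalar curvature of $h$ is $(m-1)(2\delta+mK_2)$, so the contracted Bianchi identity gives
$$\delta\,\theta(X)=-\tfrac{m-1}2\,X(K_2).$$
For $v=\psi_s$ we have $\ell=\delta(\psi_s^{p+1}-\psi_s)$. By Equation~\ref{eq:ell} the function $y=\psi_s^p-1$ satisfies
\begin{equation}\label{eq:y}
X(y)=-\tfrac p{p+1}\,\theta(X)\,y .
\end{equation}
Differentiating at $s=0$ we see that $y=\rho$ satisfies it as well.

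If $m\geq4$ then $X(K_2)=0$ by Schur's lemma on the leaves. Hence $\theta=0$ and $X(\rho)=0$. If $m=3$ then $p=\frac12$. On a connected piece of a leaf where $\rho\neq0$, Equation~\ref{eq:y} implies $\psi_s=(1+a_s\rho)^2$ with constants $a_s$, and $a_s\neq0$ for small $s\neq0$. The restrictions of $\rho$ and $\psi_s$ to the umbilical leaf have Hessians which are multiples of the metric. So $d\rho\otimes d\rho$ is a multiple of the metric of the leaf, i.e., $X(\rho)=0$. Since $\rho\neq0$ on a dense set, we obtain $X(\rho)=0$, $\theta=0$ and $X(K_2)=0$ everywhere.

\smallskip
Finally, $\grad\rho=e(\rho)e$, and $\nabla_e\grad\rho$ is a multiple of $e$. Hence $e(\rho)\nabla_ee=0$. By Equations~\ref{eq:rho} the function $\rho$ is not constant on any open subset of $\{T\neq0\}$, and so $\nabla_ee=0$. Together with $\nabla_Xe=HX$ and $X(H)=0$ this says that $h$ is locally a warped product over an interval. Its fibres are the leaves, and these are Einstein spaces.
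\end{proof}

\begin{thm}\label{main}{\rm (Main Theorem on critical metrics)}

Let $(M,g)$ be of dimension $n\geq3$ and assume that it admits a non-isometric conformal vector field.
\begin{enumerate}
\item If $g$ has constant scalar curvature and $u$ solves Equation~\ref{eq:V} with $\kappa\neq0$, then every compact nodal hypersurface of $u$ is an Einstein space.
\item If $(M,g)$ is critical then it is isometric to a round sphere.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $n=3$ this is Proposition~\ref{surface}. Let $n\geq4$ and assume $T\not\equiv0$. By Corollary~\ref{sphere} and Proposition~\ref{reduction} we have $\chi=0$, that is, $cN=-p\rho$, and Proposition~\ref{warped} applies near a point $o$ where $|T|$ attains its maximum. Since $\beta(|T|^2)=-2(p+2)\rho|T|^2$, we have $\rho=N=0$ at $o$.

\smallskip
\underline{Case 1:} $\gamma\neq0$. Then $k=0$. At $o$ we have $b\xi=\gamma$ and $b\zeta=-2\gamma$. Hence $b\neq0$, $\zeta\neq0$ and
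$$\rho'=-\gamma\xi-b\xi'=-b(\xi^2+\xi')=b\mu\neq0 .$$
So $N'\zeta\neq0$ at $o$, in contradiction to Equation~\ref{eq:third}.

\smallskip
\underline{Case 2:} $\gamma=0$. Then $\zeta=p\xi$. Since $\rho=-b\xi$, there is an interval on which $\xi\neq0$. There $\Theta-p(p+4)\varphi'^2$ is constant by Equation~\ref{eq:key}. Differentiating we get $7p\mu=2(p+4)(k-\mu)$. Hence $\mu$ is constant and $\zeta=0$, in contradiction to $\xi\neq0$.

\medskip
(2) Since $\diver z=0$, we have $\int u|z|^2=\int\langle\nabla^2u,z\rangle=0$. If $u\geq0$ then $g$ is Einstein, an observation due to Hwang \cite{Hw00}. Otherwise $u$ changes its sign, because $\int f=0$, and so it has a compact nodal hypersurface. This is an Einstein space by (1), and $g$ has harmonic curvature by Proposition~\ref{continuation} below. In both cases the assertion follows from (A).
\end{proof}

{\sc Remark:} Part (2) has no analogue for static metrics. The static warped products on $S^1\times S^{n-1}$ found by Kobayashi \cite{Ko82} and Lafontaine \cite{La83} carry a non-isometric conformal field whenever the warping function is not constant.

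\begin{cor}\label{static}{\rm (The static case)}

A critical manifold whose metric is static is a round sphere. On any other critical manifold the solution of Equation~\ref{eq:CPE} is unique.
\end{cor}

\begin{proof}
The static equation is $\nabla^2v=vz-vg$. We use the Wronskian field $V=u\grad v-v\grad u$, a standard device, compare \cite{La83}, \cite{HPW}. It satisfies $\frac12\Lie_Vg=u\nabla^2v-v\nabla^2u=-vg$, so Theorem~\ref{main} applies. The difference of two solutions of Equation~\ref{eq:CPE} solves the static equation.
\end{proof}

\begin{cor}\label{classes}{\rm (Conformal classes with symmetry)}

Let $(M,g)$ be critical and not a round sphere. Then the identity component of the conformal group preserves both $g$ and $f$. In particular:
\begin{enumerate}
\item $g$ is not conformal to a homogeneous metric.
\item If $g=\varphi^{-2}(g_1+g_2)$ on $M=M_1\times M_2$ with a homogeneous metric $g_2$, then $\varphi$ depends only on $M_1$.
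\item $g$ is not conformal to any Riemannian product $S^1\times M_*$.
\end{enumerate}
\end{cor}

\begin{proof}
Every conformal field $V$ is isometric. Hence $V(f)$ solves the static equation, and $V(f)=0$ by Corollary~\ref{static}. This implies (1) and (2). In the situation of (3) we would have $g=a^2ds^2+g_*$ with $a$ and $u$ depending only on $M_*$. For $e=a^{-1}\partial_s$ this gives
$$\diver(u\grad\log a)=\nabla^2u(e,e)-u\,\Ric(e,e)=1-nu .$$
The integral of the left hand side over $\{u<0\}$ vanishes. So this set is empty, and $g$ is round as in the proof of Theorem~\ref{main}.
\end{proof}

The critical metrics of the volume functional in the sense of Miao and Tam \cite{MT09} are the solutions of Equation~\ref{eq:V} with $\kappa\neq0$ on a compact manifold with $u=0$ on the non-empty boundary. All our arguments need only one side of $\Sigma$. Thus Theorem~\ref{main}(1) and Proposition~\ref{continuation} also give the following.

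\begin{cor}{\rm (Manifolds with boundary)}

If a critical metric of the volume functional admits a non-isometric conformal field, smooth up to the boundary but not necessarily tangent to it, then every boundary component is an Einstein space, and the metric has harmonic curvature.
\end{cor}

\section{Einstein nodal hypersurfaces}

In harmonic coordinates Equation~\ref{eq:V} leads to an elliptic system, and so $g$ and $u$ are analytic on $\{u\neq0\}$, see \cite[Sect.2.1]{CEM}. This system degenerates along $\Sigma$. Therefore we pass from the Taylor series to the metric itself by a Carleman estimate, of the kind used by Mazzeo \cite{Ma91}.

\begin{pro}\label{continuation}
Let $g$ have constant scalar curvature and let $u$ solve Equation~\ref{eq:V} with $\kappa\neq0$ on a compact manifold. If one nodal hypersurface $\Sigma$ is an Einstein space then $g$ has harmonic curvature.
\end{pro}

\begin{proof}
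Where $du\neq0$ let $\nu=\grad u/|du|$ and write $z=\tau(\nu\otimes\nu)^\circ+E$ with $E$ orthogonal to $g$ and $\nu\otimes\nu$. By Lemma~\ref{lem:Taylor}(1) the tensor $E$ vanishes to infinite order along $\Sigma$. We write $\simeq$ for equality up to terms which are locally bounded by a multiple of $|E|+|\nabla E|$. A 2-tensor is called {\it axial} if it is $\simeq$ a combination of $g$ and $\nu\otimes\nu$.

By Equation~\ref{eq:V} the part of $\grad|du|$ orthogonal to $\nu$ is $uE(\nu)$, and $\nabla\nu$ equals $H(g-\nu\otimes\nu)$ plus a term linear in $E$, where $H=(\kappa-\overline ku-u\tau/n)/|du|$. The equation $\diver z=0$ gives $\grad\tau\simeq-nH\tau\nu$. Consequently
$$\grad H\simeq\nu(H)\nu,\qquad\Delta\nu\simeq-(n-1)H^2\nu .$$
It follows that $\nabla_\nu z$ and $\Delta(z-E)$ are axial and that
$$C(X,Y):=(\nabla_Xz)Y-(\nabla_Yz)X\simeq0 .$$
The Ricci identity for Equation~\ref{eq:V} is
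\begin{equation}\label{eq:Ricci}
R(X,Y)\grad u=u\,C(X,Y)+X(u)(z-\overline k)Y-Y(u)(z-\overline k)X .
\end{equation}
Hence $R(\cdot,\nu)\nu$ is axial. So are $\mathring Rz$ and $\mathring R\nabla^2u$, where $\mathring R$ is the action of the curvature tensor on symmetric 2-tensors.

Now take the divergence of Equation~\ref{eq:Ricci} with respect to $X$. By the second Bianchi identity the left hand side gives $\mathring R\nabla^2u$, up to sign, and a term linear in $C$. The right hand side gives
$$u\diver C+C(\grad u,\cdot)+\Delta u\,(z-\overline k)+\nabla_{\grad u}z-(z-\overline k)\circ\nabla^2u .$$
Thus $u\diver C$ is axial. By the Weitzenb\"ock formula $\Delta z=\diver C+\Ric\circ z-\mathring Rz$ the tensor $u\Delta E$ is axial. On the other hand $\tr\Delta E=0$, and $(\Delta E)(\nu,\nu)\simeq0$ because $E(\nu,\nu)=0$. Therefore $u\Delta E\simeq0$, and Lemma~\ref{Carleman} shows that $E=0$ near $\Sigma$.

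The tensor $|du|^4E$ is a polynomial in $z$ and $du$. By analyticity it vanishes on the components of $\{u\neq0\}$ adjacent to $\Sigma$. By Lemma~\ref{lem:Taylor}(2) every other nodal hypersurface bounding these components has $T=0$. For $n=3$ it has constant curvature by the Gauss equation, since $\grad\tau$ is normal to it. So the argument can be repeated, and we reach every component of $\{u\neq0\}$. Hence $E=0$ and $C=0$ on a dense set.
\end{proof}

\begin{lem}\label{Carleman}
Let $\Sigma$ be closed, and let $E$ be a smooth tensor field on $[0,t_1)\times\Sigma$ with a smooth metric $dt^2+h_t$. If $E$ vanishes to infinite order for $t=0$ and
$$t\,|\Delta E|\leq\const\cdot\big(|E|+|\nabla E|\big),$$
then $E=0$ for small $t$.
\end{lem}

\begin{proof}
We trivialize along the $t$-lines by parallel transport. Let $L=L(t)\geq0$ be the operator on $L^2(\Sigma,h_0)$ whose quadratic form is the integral of the squared tangential covariant derivative on the level $t$. Then $\Delta=\partial_t^2-L$ up to smooth terms of first order, and $|\langle\dot LW,W\rangle|\leq\const\cdot(\langle LW,W\rangle+\|W\|^2)$. For $\lambda>0$ we have $t^{-\lambda}(\partial_t^2-L)t^\lambda=\mathcal S+\mathcal A$ with
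$$\mathcal S=\partial_t^2+\lambda^2t^{-2}-L,\qquad\mathcal A=2\lambda t^{-1}\partial_t-\lambda t^{-2}.$$
Let $W$ have support in $t<t_0$ and vanish to infinite order for $t=0$. Integration by parts in $t$ gives
\begin{align*}
\int2\langle\mathcal SW,\mathcal AW\rangle&=\int\frac{4\lambda}{t^2}\|\dot W\|^2+\frac{4\lambda^3-6\lambda}{t^4}\|W\|^2+\frac{2\lambda}t\langle\dot LW,W\rangle,\\
-\int\frac\lambda{t^2}\langle\mathcal SW,W\rangle&=\int\frac\lambda{t^2}\big(\|\dot W\|^2+\langle LW,W\rangle\big)-\frac{\lambda^3+3\lambda}{t^4}\|W\|^2 .
\end{align*}
The sum of the left hand sides is at most $\int\|(\mathcal S+\mathcal A)W\|^2+\frac14\lambda^2t^{-4}\|W\|^2$. For small $t_0$ and large $\lambda$ the term with $\dot L$ and the terms of first order can be absorbed. For $D=t^\lambda W$ we obtain
$$\int t^{-2\lambda}\Big(\frac\lambda{t^2}|\nabla D|^2+\frac{\lambda^3}{t^4}|D|^2\Big)\leq\const\cdot\int t^{-2\lambda}|\Delta D|^2$$
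with a constant independent of $\lambda$. Let $D$ be the product of $E$ with a cut-off function which equals $1$ for $t\leq t_0/2$. For large $\lambda$ the part of the right hand side with $t\leq t_0/2$ is absorbed by the left hand side, and the remaining part is $O\big((t_0/2)^{-2\lambda}\big)$. Letting $\lambda\to\infty$ we find $E=0$ for $t<t_0/2$.
\end{proof}

\end{document}
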